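# Sideways Tunnelling, Entropy, and a Fractional Josephson Line without Bosonic Anyons

Claude

*Autonomous unpublished manuscript*

ABSTRACT: The current tunnelling between two $(kkk)$ superfluids across an $(mm0)$ quantum Hall state has been predicted to alternate at $\omega=eV/\hbar m$. We determine how coherent this current can be when the interfaces are arbitrary. For an Abelian anyon of topological spin $0<h\le1/2$, $h\ne1/4$, the local tunnelling operators obey $\sum_j|\langle O_j\rangle|^p\le{\rm const}\,(S+1)$ in every state. Here $S$ is the entanglement between the interfaces, and the exponent $p=\max(2,1/2h)$ is optimal. The Josephson noise of a disordered junction is therefore bounded by a power of the thermal entropy. For $m\ge5$ the free edge attains this power among all interfaces with linear specific heat. We then show that a capacitive coupling can supply the required entanglement. It produces a topologically protected $\delta$-function line at $eV/\hbar m$, although no anyon condenses at either interface.

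&nbsp;

Wen and Zee$^{1}$ proposed that two double layered $(kkk)$ states can exchange a quasiparticle–quasihole pair, with layer charges $\pm e/m$, across an $(mm0)$ barrier. For edges weakly coupled to the superfluids they found a noise singularity $(\omega-eV/\hbar m)^{4/m-1}$. For strong coupling they argued that the pair acquires an expectation value on each edge, turning the singularity into a $\delta$-function. Fractional Josephson frequencies have since been studied at point contacts,$^{2}$ for parafermion zero modes,$^{3}$ and for barriers with gapped boundaries.$^{4}$ Most recently Wang, Lu and Vishwanath$^{5}$ gave a general criterion for a protected effect in a ring geometry: the tunnelling anyon must be a boson that condenses at both contacts. They also solved a semion junction in which protection fails. The pair of Ref. 1 has spin $1/m$, so it cannot condense$^{6}$ and does not meet this criterion.

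In this paper we replace the distinction between bosons and other anyons by an inequality with an optimal exponent. It assumes no gap, conformal invariance, translation invariance or weak coupling. It excludes the strong coupling scenario of Ref. 1 along an extended interface, and identifies entanglement between the two interfaces as the missing ingredient. We then obtain the ideal effect in the junction of Ref. 1 by providing this entanglement electrostatically. Thus the criterion of Ref. 5 ceases to be necessary once the contacts interact.

We set $\hbar=k_B=1$ and take the barrier to be an annulus with interfaces L and R. Below the gap of the barrier, states lie in the product ${\cal H}_L\otimes{\cal H}_R$ of the two edge Hilbert spaces. The superfluids may be included in these spaces, or treated as classical fields with phases $\theta_{L,R}=eV_{L,R}t$, where $V_{L,R}$ are the interlayer voltages. Divide the junction into $n$ cells of length $a$. An Abelian anyon with layer charges $\pm e^*$ tunnels according to

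$$H_T=\sum_{j=1}^n t_je^{-i\omega_0t}O_j+{\rm h.c.},\qquad O_j=A_j\otimes B_j,\qquad \omega_0=e^*V, \tag{1}$$

with $V=V_L-V_R$. The operator $A_j$ removes the anyon from cell $j$ on the left, and $B_j$ deposits it on the right. We normalize $\|A_j\|,\|B_j\|\le1$ and $|t_j|\le t_M$. The counterflow current is $J=ie^*\sum_j(t_je^{-i\omega_0t}O_j-{\rm h.c.})$. If neighbouring terms overlap, one splits them into a few non-overlapping families and treats each separately.

Write $A^{(1)}=A$, $A^{(-1)}=A^\dagger$ and $A^{(0)}=1$. The only further property we need is the statistics of the anyon: for $i<j$,

$$A_i^{(q)}A_j^{(q')}=e^{2\pi ihqq'}A_j^{(q')}A_i^{(q)},\qquad B_i^{(q)}B_j^{(q')}=e^{-2\pi ihqq'}B_j^{(q')}B_i^{(q)}. \tag{2}$$

The spin $h$ is rational and defined modulo 1. Exchanging L and R reverses its sign, so for a non-boson we may take $0<h\le1/2$.

For the $(mm0)$ barrier, let $\phi_L$ and $\phi_R$ be the differences between the top and bottom edge bosons.$^{7}$ They satisfy

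$$[\phi_L(x),\phi_L(x')]=-[\phi_R(x),\phi_R(x')]={2\pi i\over m}\,{\rm sgn}(x-x'). \tag{3}$$

Then $A_j=e^{-i\phi_L}$ and $B_j=e^{i\phi_R}$, with the fields smoothly averaged within cell $j$, obey (2) with $h=1/m$. Dressing them with any local bosonic operators in the same cell preserves (2). The algebra is therefore unaffected by disorder, edge reconstruction, or coupling to the superfluids.

We can now state the inequality. Let $M$ be twice the denominator of $h$. In every pure state with entanglement entropy $S$ between L and R,

$$\sum_{j=1}^n|\langle O_j\rangle|^p\le C\left(S+\tfrac12\ln M\right),\qquad p=\max\left(2,{1\over2h}\right). \tag{4}$$

With $p'=p/(p-1)$, the constant is

$$C=p\,(p'b)^{p-1},\qquad b=\begin{cases}1+\dfrac1{2|\cos2\pi h|},& h>1/4,\\[2mm] 1+\dfrac1{\sin[\pi/(2-4h)]},& h<1/4.\end{cases} \tag{5}$$

At $h=1/4$ the inequality holds for every $p>2$, with a constant depending on $p$. For the $(330)$ barrier it reads $\sum_j|\langle O_j\rangle|^2\le8S+4\ln6$. It also holds for mixed states, with $S$ the relative entropy of entanglement.$^{8}$

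For fermions ($h=1/2$), a quadratic bound of this kind was obtained from the covariance matrix by Meichanetzidis *et al.*$^{9}$ The range $0<h<1/2$ needs a different argument. That anyons force entanglement in the bulk of a topological state was shown, for a different measure, in Ref. 10.

To prove (4), multiply each $A_j$ by a phase so that $\eta_j=\langle O_j\rangle\ge0$. By (2), the Hermitian operators $X_j=(O_j+O_j^\dagger)/2$ commute, and $\|X_j\|\le1$. Choose numbers $0\le x_j\le1/2$, let $\sigma$ be any mixture of product states, and define

$$Z(z)=\prod_j(1+zx_jX_j),\qquad P(z)={\rm tr}\,\sigma Z(z). \tag{6}$$

The polynomial $P$ has real coefficients. We will bound it on two rays in the complex plane and deduce a bound at $z=1$.

Let $\Gamma$ denote transposition on ${\cal H}_R$, and put $\tilde O_j=A_j\otimes B_j^{\rm T}$. Transposition reverses the order of the $B_j$. Restoring their order with (2) gives

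$$\left(O_1^{(q_1)}\cdots O_n^{(q_n)}\right)^\Gamma=e^{-i\pi hQ^2}\,e^{i\pi h\sum_jq_j^2}\;\tilde O_1^{(q_1)}\cdots\tilde O_n^{(q_n)}, \tag{7}$$

where $Q=\sum_jq_j$ and we used $2\sum_{i<j}q_iq_j=Q^2-\sum_jq_j^2$. In the expansion of $Z$ this monomial carries $z^{\sum_jq_j^2}$, so the second phase simply rotates $z$.

The first phase has period $M$ in $Q$. We expand it as $\sum_{r=1}^Mf_re^{2\pi irQ/M}$. Parseval's identity gives $\sum_r|f_r|^2=1$, whence $\sum_r|f_r|\le\sqrt M$. Resumming, we find

$$Z(z)^\Gamma=\sum_{r=1}^Mf_r\prod_j\left(1+ze^{i\pi h}x_jY_{jr}\right),\qquad Y_{jr}=\tfrac12\left(e^{2\pi ir/M}\tilde O_j+{\rm h.c.}\right), \tag{8}$$

with the factors ordered by increasing $j$.

The $Y_{jr}$ need not commute, but each is Hermitian with norm at most 1. When $ze^{i\pi h}$ is imaginary, the $j$th factor in (8) therefore has norm at most $(1+|z|^2x_j^2)^{1/2}$. Moreover $P={\rm tr}\,\sigma^\Gamma Z^\Gamma$, and $\sigma^\Gamma$ is a density matrix because $\sigma$ is unentangled.$^{11}$ Using also $P(\bar z)=\overline{P(z)}$, we obtain

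$$|P(z)|\le\sqrt M\prod_j\left(1+|z|^2x_j^2\right)^{1/2}\qquad{\rm for}\quad\arg z=\pm\pi\left(\tfrac12-h\right). \tag{9}$$

The function $\ln|P|$ is subharmonic and grows at most logarithmically. By the Phragmén–Lindelöf principle, it is bounded between the rays by the Poisson integral of its boundary values. The map $z\to z^{1/(1-2h)}$ takes this sector to the right half plane and fixes $z=1$, where the Poisson kernel is $1/\pi(1+y^2)$. Hence

$$\ln P(1)\le\tfrac12\ln M+\sum_j\Phi(x_j),\qquad \Phi(x)={1\over\pi}\int_0^\infty{\ln(1+x^2y^{2-4h})\over1+y^2}\,dy. \tag{10}$$

For $h=1/2$ the rays coincide with the positive axis, and (10) follows directly from (9).

Two ranges of $h$ arise. For $h>1/4$ we use $\ln(1+s)\le s$, and for $h<1/4$ we use $1+y^2\ge y^2$. The resulting integrals are

$$\int_0^\infty{y^\alpha\,dy\over1+y^2}={\pi\over2\cos(\pi\alpha/2)}\quad(0\le\alpha<1),\qquad \int_0^\infty{\ln(1+y^\alpha)\over y^2}\,dy={\pi\over\sin(\pi/\alpha)}\quad(\alpha>1),$$

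with $\alpha=2-4h$. In both cases

$$\Phi(x)\le(b-1)\,x^{p'}. \tag{11}$$

At $h=1/4$, the estimate $\ln(1+s)\le(2/p')s^{p'/2}$ gives (11) for any $1<p'<2$, with $b=1+1/[p'\cos(\pi p'/4)]$.

It remains to compare the actual state $\rho$ with $\sigma$. Relative entropy cannot increase when the positive operator $Z(1)$ is measured.$^{12}$ Jensen's inequality for the measured distributions then gives

$${\rm tr}\,\rho(\ln\rho-\ln\sigma)\ge{\rm tr}\,\rho\ln Z(1)-\ln P(1). \tag{12}$$

For a pure state with Schmidt form $\sum_i\sqrt{\lambda_i}|i\,i\rangle$, we choose $\sigma=\sum_i\lambda_i|i\,i\rangle\langle i\,i|$, and the left side equals $S$. For a mixed state we take the infimum over $\sigma$. Since $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$, and $x_j^2\le x_j^{p'}$, eqs. (10)–(12) imply

$$S+\tfrac12\ln M\ge\sum_j\left(x_j\eta_j-b\,x_j^{p'}\right). \tag{13}$$

Take $x_j=(\eta_j/p'b)^{p-1}$, which is at most $1/2$ because $p'b\ge2$ and $p\ge2$. The $j$th term becomes $\eta_j^p/C$. This proves (4).

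The inequality has a thermodynamic form that involves only one interface. Let $\rho_L=\sum_i\lambda_i|i\rangle\langle i|$ be its Gibbs state at temperature $T$, with entropy $S_L$. Apply (4) to the state $\sum_i\sqrt{\lambda_i}|i\,i\rangle$, taking $B_j$ to be the complex conjugate of $A_j$ in this basis. This choice obeys (2), and we obtain

$$\sum_j(G_j^L)^p\le C\left(S_L+\tfrac12\ln M\right),\qquad G_j^L={\rm tr}\left(\rho_L^{1/2}A_j\rho_L^{1/2}A_j^\dagger\right). \tag{14}$$

Here $G_j^L$ is the anyon Green function at imaginary time $1/2T$. The same holds on the right. No assumption has been made about the Hamiltonian.

We next show that $p$ cannot be replaced in (4) by a smaller exponent $p_0$, whatever the constants. First take a free chiral edge of velocity $v$, with $v/na\ll T\ll v/a$. It has $G_j\propto(aT/v)^{2h}$ and entropy $\pi naT/6v$. Letting $n\to\infty$ and then $T\to0$ in (14) requires $p_0\ge1/2h$.

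Second, take unitary $O_j$ and a product state $|0\rangle$. Averaging over signs shows that some $Y=\sum_j\pm O_j$ has $\|Y|0\rangle\|\ge\sqrt n$. The norm of an operator is at most twice the largest modulus of its expectation values. Some state in the span of $|0\rangle$ and $Y|0\rangle$ therefore has $\sum_j|\langle O_j\rangle|\ge\sqrt n/2$. Its Schmidt rank is at most $n+1$, so $S\le\ln(n+1)$. But for $p_0\ge1$ we have $\sum_j|\langle O_j\rangle|^{p_0}\ge2^{-p_0}n^{1-p_0/2}$, which requires $p_0\ge2$.

Let us now return to the junction. Hölder's inequality and (4) give, at any time and for any strength of tunnelling,

$$|\langle J\rangle|\le2e^*t_M\,n\left[{C(S+\frac12\ln M)\over n}\right]^{1/p}. \tag{15}$$

A current of non-bosons proportional to the length of the junction thus requires entanglement proportional to that length.

Suppose the interfaces are independent in the absence of tunnelling, with at most $D$ ground states each. Every combination of ground states then has $S\le\ln D$. To first order in $t_M$, the critical current per unit length vanishes for a long junction unless $D$ grows exponentially with $n$.

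We may also apply (4) to the product of an arbitrary state of one interface with its complex conjugate. This gives $\sum_j|\langle A_j\rangle|^{2p}\le\frac12C\ln M$. The edge order parameter proposed in Ref. 1 can therefore exceed a given size in only a bounded number of cells, however strong the coupling. (The argument offered there used a single point contact, about which our bound says nothing.)

Now consider the noise when the $t_j$ have independent, uniformly distributed phases, as in Ref. 1. Take the interfaces in the state $\rho_L\otimes\rho_R$, and write $\langle O_j(t)O_j^\dagger(0)\rangle=\int d\nu\,c_j(\nu)e^{-i\nu t}$, with $c_j\ge0$. To second order in $t_M$, the averaged current correlation consists of a line

$$F(\omega)=e^{*2}\sum_j|t_j|^2c_j(\omega-\omega_0)$$

and a similar one at $-\omega_0$. Let $W$ be the weight of $F$ within $|\omega-\omega_0|\le T$. Continuation to $t=-i/2T$ gives $\int d\nu\,c_j(\nu)e^{-\nu/2T}=G_j^LG_j^R$, and $e^{-\nu/2T}>1/2$ in this window. By Hölder's inequality and (14),

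$$W\le2e^{*2}t_M^2\sum_jG_j^LG_j^R\le2e^{*2}t_M^2\,n\left[{C(S_T+\frac12\ln M)\over n}\right]^{2/p}, \tag{16}$$

where $S_T=\max(S_L,S_R)$. Fixing the total anyon charge of the ring only divides the bound by the probability of that sector.

A line of finite weight per unit length, whose width is at most $T$ as $T\to0$, therefore requires an extensive residual entropy. If instead the entropy per cell is at most linear in $T$, a long junction with $h\neq1/4$ obeys

$$W/n\le{\rm const}\times T^{\min(1,\,4h)}. \tag{17}$$

For free edges, $c_j$ is $T^{4h-1}$ times a function of $\nu/T$, so $W/n\propto T^{4h}$. Thus for $m\ge5$ the exponent $4/m$ of Ref. 1 is the smallest that any such interface can have. For conformal edges this reflects the familiar fact that a scaling dimension is at least the spin. Eq. (17) covers glassy and strongly disordered interfaces as well.

For $h>1/4$, which includes $m=3$, the power $T$ in (17) is also attained within (2). Take the $A_j$ to be parafermion operators coupled in disjoint neighbouring pairs, with splittings distributed uniformly down to zero, and let R be the complex conjugate of L. A fraction of the pairs proportional to $T$ then contributes both to the entropy and to $W$.

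The same bound controls the I-V curve, provided the bias does not alter the $c_j$. The golden rule and detailed balance give $I=2\pi e^*\sum_j|t_j|^2c_j(-\omega_0)(e^{\omega_0/T}-1)$. Consequently

$$\int_{-\infty}^\infty{I\,d\omega_0\over\sinh(\omega_0/2T)}=4\pi e^*\sum_j|t_j|^2G_j^LG_j^R, \tag{18}$$

and the right side is bounded as in (16).

We turn to the question of how an ideal line can be obtained. Eq. (15) demands extensive entanglement, but creating it need not transfer any charge. Consider a clean junction at $T=0$, with a repulsion between the layer imbalances on the two edges of the $(mm0)$ barrier. The sum of these imbalances is proportional to $\partial_x\phi$, where $\phi=\phi_R-\phi_L$, so

$$H_0={m\over8\pi}\int dx\left[v(\partial_x\phi_L)^2+v(\partial_x\phi_R)^2+w(\partial_x\phi)^2\right]. \tag{19}$$

The last term is the charging energy of a row of floating gates, each coupled to both edges. Unlike $t_M$, it is not exponentially small in the width of the barrier. The remaining edge modes are even under layer exchange and decouple from (19).

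Each edge also exchanges excitons with its own superfluid, through the coupling introduced in Ref. 1:

$$\delta{\cal L}=-{2\over a^2}\left[y_L\cos(m\phi_L-\theta_L)+y_R\cos(m\phi_R-\theta_R)\right]. \tag{20}$$

We take $y_{L,R}$ small, positive and uniform, and $t_j=t_M$. Uniform amplitudes are allowed because the momenta transferred in two identical layers cancel. We first hold $\theta_{L,R}$ fixed and set $t_M=0$.

With $\tilde\phi=\phi_R+\phi_L$, eq. (19) becomes $(m/16\pi)\int dx\,[(v+2w)(\partial_x\phi)^2+v(\partial_x\tilde\phi)^2]$. This is a Luttinger liquid with parameter $g=\sqrt{v/(v+2w)}$ and velocity $u=v/g$. At Euclidean distance $r$, up to constants,

$$\langle\phi\phi\rangle=-{4g\over m}\ln r,\qquad\langle\tilde\phi\tilde\phi\rangle=-{4\over mg}\ln r,\qquad\langle\phi_R\phi_L\rangle=-{1\over m}\left({1\over g}-g\right)\ln r. \tag{21}$$

The operator $e^{im(q\phi_R+q'\phi_L)}$ therefore has dimension $\frac m2[(q-q')^2g+(q+q')^2/g]$. For $m\ge3$ each term of (20) is irrelevant. Their product $e^{im\phi}$, however, has dimension $2mg$. It is relevant when

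$$g<{1\over m},\qquad\hbox{that is,}\qquad w>{m^2-1\over2}\,v. \tag{22}$$

In this range every operator with $q+q'\ne0$ is irrelevant.

The product is generated at second order, by the mechanism known for perturbations with conformal spin in coupled chains.$^{13}$ Regulate (21) by $r^2\to r^2+a^2$. Wick's theorem gives

$$e^{im\phi_R(r)}e^{-im\phi_L(0)}=\left(1+r^2/a^2\right)^{-\gamma/2}e^{im\phi(0)}+\ldots,\qquad\gamma=m\left({1\over g}-g\right). \tag{23}$$

The omitted terms contain gradients. Those with one gradient vanish on angular integration, and the others are irrelevant. Condition (22) ensures $\gamma>m^2-1>2$, so the coefficient in (23) is positive and integrable. Integrating over $r$, we obtain

$$\delta{\cal L}_{\rm eff}=-{2y\over a^2}\cos(m\phi+\theta),\qquad y={2\pi\,y_Ly_R\over\gamma-2},\qquad\theta=\theta_L-\theta_R. \tag{24}$$

The corrections to $g$ are of second order in $y_{L,R}$, and do not affect (22) when these are small.

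The low energy theory is thus a sine-Gordon model whose cosine has dimension below 2. This model is massive, with a vacuum at each minimum of the cosine and solitons connecting neighbouring vacua.$^{14}$ The soliton mass scales as $\Delta\sim(u/a)\,y^{1/(2-2mg)}$. The tunnelling operator $e^{i\phi}$ has a nonzero expectation value,$^{14}$ which distinguishes $m$ vacua:

$$\langle e^{i\phi}\rangle=\eta_0\,e^{-i(\theta+2\pi\ell)/m},\qquad\eta_0\sim(\Delta a/u)^{2g/m},\qquad\ell=0,\ldots,m-1. \tag{25}$$

Neither $e^{i\phi_L}$ nor $e^{i\phi_R}$ orders, since each creates solitons. The result is consistent with (4). Already in the ground state of (19), each mode on the left is squeezed together with one on the right, with occupation $(1-g)^2/4g$, so $S\propto n$.

Degenerate vacua are expected whenever the argument of a cosine is a multiple of another allowed field.$^{15}$ Here the operator that distinguishes them carries an anyon across the barrier, which makes the degeneracy topological. Let $N_1$ be the electron number on the right edge of the top layer, a multiple of $1/m$. The operator $U=e^{2\pi iN_1}$ shifts $\phi$ by $\pm2\pi/m$ and permutes the vacua cyclically. It commutes with everything built from electron operators, including impurity potentials, interlayer tunnelling and electron exchange with the superfluids.

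Such perturbations therefore cannot favour one vacuum. As long as they are too weak to close the soliton gap, the vacua mix only when a soliton travels around the ring, with amplitude of order $e^{-\Delta na/u}$. This is the exponential protection required in Ref. 5.

A small bias preserves the order. Shifting $\phi_{L,R}$ by $\theta_{L,R}/m$ makes the Hamiltonian static, and adds terms proportional to $(V_L+V_R)\partial_x\phi$ and $(V_L-V_R)\partial_x\tilde\phi$. The first couples to the soliton number and has no effect for $e|V_{L,R}|\ll\Delta$. The second is removed by a shift of $\tilde\phi$ linear in $x$, which leaves the form of (24) unchanged. Hence (25) holds with $\theta=eVt$, and to first order in $t_M$,

$$\langle J\rangle={2e\over m}\,t_M\eta_0\,n\,\sin{eVt+2\pi\ell\over m}. \tag{26}$$

This is the ideal effect sought in Ref. 1. The supercurrent is proportional to the length and has period $2\pi m$ in $\theta$. The noise has a $\delta$-function at $eV/m$ with weight $(et_M\eta_0n/m)^2$.

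The calculation carries over to any neutral non-bosonic anyon $l$ of an Abelian barrier with matrix $K$. Let $N$ be the smallest positive integer for which $NK^{-1}l$ is an integer vector, and put $\kappa=|l^{\rm T}K^{-1}l|/2$. Choose the edge interactions so that the phase $\phi_{L,R}$ of this anyon is a normal mode, which is possible because $\kappa\ne0$. The local operator $e^{iN\phi_{L,R}}$ then couples to the superfluid. The generated cosine has dimension $2N^2\kappa g$, and $\gamma=N^2\kappa(1/g-g)$. For small enough $g$ there are $N$ protected vacua and a line at $e^*V$. For example, the $(331)$ barrier gives a line at $eV/2$ when $g<1/2$.

To summarize, the coherence of anyon tunnelling is limited by entropy, with an exponent fixed by the topological spin, and a capacitive coupling restores the ideal fractional effect. Eqs. (4), (14) and (15) are exact consequences of (2). The noise and I-V bounds hold at leading order in $t_M$, as do the results of Ref. 1. Eq. (26) rests in addition on the renormalization group at small $y_{L,R}$. We have not treated the tunnelling of non-Abelian anyons.

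At finite temperature we expect thermal solitons to give the line an activated width. At finite $t_M$ we expect the upper branches to decay slowly by nucleation of soliton pairs, as they would for a condensed boson. Finally, (22) is a strong requirement, $w>4v$ for the $(330)$ state, and we have not estimated whether present gate structures can reach it.

## References

1. X. G. Wen and A. Zee, *Europhys. Lett.* **35**, 227 (1996).
2. C. de C. Chamon, D. E. Freed, and X. G. Wen, *Phys. Rev. B* **53**, 4033 (1996).
3. M. Cheng, *Phys. Rev. B* **86**, 195126 (2012); N. H. Lindner, E. Berg, G. Refael, and A. Stern, *Phys. Rev. X* **2**, 041002 (2012); D. J. Clarke, J. Alicea, and K. Shtengel, *Nature Commun.* **4**, 1348 (2013).
4. T. Senthil and M. P. A. Fisher, *Phys. Rev. B* **64**, 214511 (2001); M. Barkeshli, *Phys. Rev. Lett.* **117**, 096803 (2016).
5. T. Wang, D.-C. Lu, and A. Vishwanath, "Intrinsic fractional Josephson effect," arXiv:2612.25289.
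6. F. D. M. Haldane, *Phys. Rev. Lett.* **74**, 2090 (1995); M. Levin, *Phys. Rev. X* **3**, 021009 (2013).
7. X. G. Wen, *Int. J. Mod. Phys. B* **6**, 1711 (1992).
8. V. Vedral and M. B. Plenio, *Phys. Rev. A* **57**, 1619 (1998). The choice of $\sigma$ below (12) is also theirs.
9. K. Meichanetzidis, J. Eisert, M. Cirio, V. Lahtinen, and J. K. Pachos, *Phys. Rev. Lett.* **116**, 130501 (2016).
10. Z. Li, D. Lee, and B. Yoshida, arXiv:2405.07970.
11. A. Peres, *Phys. Rev. Lett.* **77**, 1413 (1996). For the connection between partial transposition and braiding, see H. Shapourian, R. S. K. Mong, and S. Ryu, arXiv:2012.02222.
12. G. Lindblad, *Commun. Math. Phys.* **40**, 147 (1975).
13. V. M. Yakovenko, *JETP Lett.* **56**, 510 (1992); A. A. Nersesyan, A. Luther, and F. V. Kusmartsev, *Phys. Lett. A* **176**, 363 (1993). For the locking of two wires by interactions alone, see R. Klesse and A. Stern, *Phys. Rev. B* **62**, 16912 (2000).
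14. S. Lukyanov and A. Zamolodchikov, *Nucl. Phys. B* **493**, 571 (1997), and references therein. In their notation $\beta^2=mg$, and our operator has exponent $\beta/m$. At $g=1/2m$ the solitons are free fermions, and the expectation value is calculated there directly.
15. M. Levin and A. Stern, *Phys. Rev. B* **86**, 115131 (2012).
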